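\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\G}{\mathbb G}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\title[Global existence for hard-sphere cross-diffusion]{Global existence for hard-sphere cross-diffusion systems with arbitrary sizes and diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper is concerned with global weak solutions of the Bruna--Chapman system for two species of Brownian hard spheres. Bruna, Burger, Ranetbauer and Wolfram constructed such solutions for particles of equal size and diffusivity, leaving the flux undetermined where the density is maximal. We prove global existence for all sizes and diffusivities. The potentials need not be small, and the density may be bounded by any linear constraint under which the system is not backward parabolic. We identify the missing flux as a pressure term. In one case, identical particles under the weakest constraint, an additional slip flux may remain. We confine it to an explicit ball and show that it vanishes for a common potential and in planar or radial geometry. Finally we show that the pressure cannot be omitted in general, and give conditions under which it is zero.
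\end{abstract}

\maketitle

\section{Introduction}

When diffusing particles have a finite size, a density gradient of one species drives a flux of the others. For two species of Brownian hard spheres, called red and blue, Bruna and Chapman \cite{BC} computed this effect by matched asymptotic expansions. Their model for the densities $z=(r,b)$ has the form
\begin{equation}\label{system}
\partial_t z=\nabla\cdot\big(A(z)\nabla z+f(z)\big),
\end{equation}
where the matrix $A$ is affine in $z$ and $f$ is the drift due to external potentials $V_r,V_b$. At high densities $A$ has a negative eigenvalue. In contrast to lattice models with size exclusion \cite{BDPS}, the drift can push a solution out of the parabolic region. The boundedness-by-entropy method \cite{BDPS,J}, including its version for affine diffusion matrices \cite{JZ}, therefore does not apply directly.

Bruna, Burger, Ranetbauer and Wolfram \cite[Theorem 5.1]{BBRW} treated particles of equal size and diffusivity, for which \eqref{system} is the gradient flow of an entropy $E$. In the scaling used below, they constructed global solutions of $\partial_tz=\nabla\cdot J$ with $\rho=r+b\le1$ and
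\begin{equation}\label{old}
(1-\rho)J=(1-\rho)\big(A(z)\nabla z+f(z)\big),
\end{equation}
together with an entropy inequality that allows $E$ to grow linearly in time. Relation \eqref{old} leaves $J$ undetermined on $\{\rho=1\}$. For unequal particles their gradient flow structure is only asymptotic, and their results concern stationary states.

Later work on unequal particles is perturbative. Global strong solutions were obtained in \cite{ABC}, and classical solutions and exponential equilibration in \cite{ARSW}, provided that the nonlinear terms are small in a way that depends on the potentials and on the $H^2$ norm of the data. The scalar equation for one mobile and one immobile species is studied in \cite{BBRW2,ARSW}. We know of no global existence result for two mobile, unequal species beyond the perturbative regime.

Density constraints enforced by a pressure are familiar from crowd motion \cite{MRS}. Laborde \cite{L} proved existence for two species with a common pressure and uncoupled linear diffusions. Without individual diffusion, different drifts cause a loss of compactness. Weak solutions of such systems are constructed in one space dimension in \cite{KM,MP,Sk}.

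In this paper we extend the existence theorem of \cite{BBRW} in two directions.
\begin{itemize}
\item Theorem \ref{main} allows arbitrary sizes and diffusivities, and measurable data in any triangle $\{r,b\ge0,\ \ell_rr+\ell_bb\le1\}$ on which $\det A\ge0$. The flux is identified almost everywhere, in every space dimension. It is the flux of \eqref{system} plus a pressure term supported where the constraint is attained.
\item Only one configuration is excluded from that theorem, namely identical particles with the constraint $\rho\le1$, which is the setting of \cite{BBRW}. There Theorem \ref{critical} identifies the flux up to a slip term $q$, supported in $\{\rho=1\}$, with $|q|^2\le rb\,q\cdot\nabla(V_r-V_b)$. It also gives the entropy inequality without a growth term. We prove $q=0$ in several situations, but not in general.
\end{itemize}
We start from the observation that a weighted Boltzmann entropy, of the type used for population models with detailed balance \cite{CDJ}, symmetrizes $A$ exactly for all parameters. The approximation by a vanishing singular entropy is adapted from \cite{BBRW,J}. The main new steps are a bound on the pressure, a drift estimate that survives the degeneracy of $A$, and a compactness argument which shows that any difference between the species prevents oscillations in the saturated zone.

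The model and its entropy are presented in Section \ref{sec:model}. Section \ref{sec:existence} contains the two existence theorems and their proofs. In Section \ref{sec:pressure} we discuss when the pressure is needed and when it vanishes.

\section{The mathematical model}\label{sec:model}

Consider spheres in dimension $d\in\{2,3\}$ with diameters $\epsilon_r,\epsilon_b>0$ and diffusivities $D_r,D_b>0$, and put $\epsilon_{br}=(\epsilon_r+\epsilon_b)/2$. The model of \cite{BC,BBRW} for the number densities $\tilde r,\tilde b$ consists of
\[
\partial_t\tilde r=\nabla\cdot\Big[D_r(1+\alpha\epsilon_r^d\tilde r)\nabla\tilde r+\tilde r\nabla V_r
+\epsilon_{br}^d\big(D_r(\alpha+\gamma_b)\tilde r\nabla\tilde b-D_r\gamma_r\tilde b\nabla\tilde r+\gamma_r\tilde r\tilde b\nabla(V_b-V_r)\big)\Big]
\]
and the equation obtained by exchanging the colours. Here $\alpha=2(d-1)\pi/d$ and $\gamma_i=\frac{2\pi}{d}\frac{D_i}{D_r+D_b}$. Our $V_i$ are the unscaled potentials, denoted by $\tilde V_i$ in \cite{BBRW}.

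We impose no-flux conditions on a bounded connected Lipschitz domain $\Omega\subset\R^n$ and write $\Omega_T=\Omega\times(0,T)$. We allow any $n\ge1$, so that planar solutions are included. Set
\[
r=\gamma_b\epsilon_{br}^d\tilde r,\qquad b=\gamma_r\epsilon_{br}^d\tilde b,\qquad z=(z_r,z_b)=(r,b),\qquad \rho=r+b,\qquad m=1-\rho,
\]
and
\[
a=(d-1)(D_r+D_b),\qquad a_r=a\frac{D_r}{D_b}\Big(\frac{\epsilon_r}{\epsilon_{br}}\Big)^d,\qquad a_b=a\frac{D_b}{D_r}\Big(\frac{\epsilon_b}{\epsilon_{br}}\Big)^d .
\]
The model then becomes \eqref{system} with
\begin{gather}
A(z)=m\diag(D_r,D_b)+\diag(r,b)B,\qquad B=\begin{pmatrix}D_r+a_r&D_b+a\\ D_r+a&D_b+a_b\end{pmatrix},\label{A}\\
f_i(z)=z_i(m\nabla V_i+F),\qquad F=r\nabla V_r+b\nabla V_b .\notag
\end{gather}
The column sums of $A$ are the partial derivatives of
\[
P(z)=D_rr+D_bb+\tfrac12(a_rr^2+2arb+a_bb^2),
\]
and the determinant of $A$ is
\begin{equation}\label{det}
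\delta(z)=m\,(D_rD_b+D_ba_rr+D_ra_bb)+rb\det B .
\end{equation}
We call the particles \emph{identical} if $\epsilon_r=\epsilon_b$ and $D_r=D_b$; their potentials may still differ. In that case we rescale time and the potentials so that $D_r=D_b=1$, and obtain
\begin{equation}\label{ident}
(A\nabla z)_i=m\nabla z_i+(1+a)z_i\nabla\rho,\qquad P=\rho+\tfrac a2\rho^2,\qquad \delta=m(1+a\rho).
\end{equation}

\subsection{Entropy structure for particles of arbitrary size and diffusivity}

\begin{definition}
For $\ell=(\ell_r,\ell_b)\in(0,\infty)^2$ let
\[
s(z)=\ell\cdot z,\qquad \cS=\{z: r\ge0,\ b\ge0,\ s\le1\},\qquad \Gamma=\cS\cap\{s=1\}.
\]
The triangle $\cS$ is \emph{admissible} if $\delta\ge0$ on $\cS$. The \emph{critical case} is that of identical particles with $\ell=(1,1)$.
\end{definition}

A triangle that is not admissible contains states at which \eqref{system} is backward parabolic. Evaluating \eqref{det} on the axes shows that every admissible triangle lies in $\{\rho\le1\}$. Small triangles are always admissible, since $\delta(0)>0$. The full triangle $\{\rho\le1\}$ is admissible if and only if $\det B\ge0$. This includes spheres of equal size with any diffusivities, for which $\det B=0$.

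From now on $\cS$ is admissible. Define
\[
\kappa_r=1,\quad \kappa_b=\frac{D_b+a}{D_r+a},\qquad h(z)=\sum_i\kappa_iz_i(\log z_i-1),\qquad H(z)=\int_\Omega h(z)\,dx .
\]
Then
\begin{equation}\label{sym}
h''A=m\diag\Big(\frac{\kappa_rD_r}{r},\frac{\kappa_bD_b}{b}\Big)+\diag(\kappa_r,\kappa_b)B
\end{equation}
is symmetric. For constant potentials, \eqref{system} is thus an exact gradient flow of $H$ with mobility $A(h'')^{-1}$, whatever the sizes and diffusivities. We write
\[
Q(z,\xi)=\xi\cdot h''(z)A(z)\xi,\qquad \Lambda=\max_\cS\tr A .
\]
When $\xi$ is a gradient, a sum over the space directions is understood. Constants $c>0$ and $C\ge0$ may change from line to line.

\begin{lemma}\label{algebra}
For $z\in\cS^\circ$ and $\xi\in\R^2$,
\[
\frac{\delta}{\Lambda}\,\xi\cdot h''\xi\le Q(z,\xi),\qquad A\xi\cdot h''A\xi\le\Lambda Q(z,\xi),\qquad \delta\ge c(1-s).
\]
In particular $\delta|\xi|^2+|A\xi|^2+|P'(z)\xi|^2\le CQ(z,\xi)$.
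\end{lemma}

\begin{proof}
Let $D=\min(D_r,D_b)$, so that $\tr A\ge D$ on $\cS$. At points of $\cS$ with $r,b>0$, the matrix $A$ is self-adjoint for the scalar product given by $h''$. Its eigenvalues lie in $[\delta/\Lambda,\Lambda]$, which gives the first two inequalities.

Since $A$ is affine and $h''$ is homogeneous of degree $-1$,
\[
(h''A)(z)=(1-s)h''(z)A(0)+(h''A)(z/s)\ge(1-s)D\,h''(z).
\]
Hence the smaller eigenvalue of $A$ is at least $(1-s)D$. The larger one is at least $D/2$, which proves the third inequality. The last claim follows from $h''\ge cI$ and $P'\xi=(A\xi)_r+(A\xi)_b$.
\end{proof}

Outside the critical case, the dissipation controls a quantity that determines the composition of a saturated mixture.

\begin{lemma}\label{psi}
Except in the critical case, there is a polynomial $\psi$ whose restriction to $\Gamma$ is a strictly increasing function $\psi_\Gamma(r)$, and which satisfies $|\psi'(z)\xi|^2\le CQ(z,\xi)$ on $\cS^\circ$.
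\end{lemma}

\begin{proof}
The restriction of $\delta$ to $\Gamma$ is a nonnegative polynomial $\delta_\Gamma(r)$ on $[0,1/\ell_r]$. If it is not identically zero, take $\psi(z)=\int_0^r\delta_\Gamma$. Lemma \ref{algebra} gives $\delta_\Gamma(r)\le\delta(z)+C(1-s)\le C\delta(z)$, and then the required bound.

If $\delta_\Gamma\equiv0$, then \eqref{det} forces $\ell=(1,1)$ and $\det B=0$. The last matrix in \eqref{sym} has rank one, so $Q(z,\xi)\ge(B\xi)_r^2/(D_r+a_r)$. We can take $\psi=\pm(Bz)_r$ unless $D_r+a_r=D_b+a$.

Suppose that this equality holds. Since $\det B=0$, also $D_b+a_b=D_r+a$. With $t=(D_r-D_b)/(D_r+D_b)$ and $k=d-1$, these two relations read
\[
\Big(\frac{\epsilon_r}{\epsilon_{br}}\Big)^d=\frac{1-t}{1+t}\Big(1-\frac tk\Big),\qquad
\Big(\frac{\epsilon_b}{\epsilon_{br}}\Big)^d=\frac{1+t}{1-t}\Big(1+\frac tk\Big).
\]
Put $u=\artanh(|t|/k)$ and $y=(2\artanh|t|+u)/d$. Taking $d$-th roots and adding gives
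\[
2=\frac{\epsilon_r+\epsilon_b}{\epsilon_{br}}=\frac{2\cosh y}{(\cosh u)^{1/d}} .
\]
By convexity $\artanh|t|\ge ku$, so $y\ge u$. Hence $u=0$. It follows that $D_r=D_b$ and $\epsilon_r=\epsilon_b$, which is the critical case.
\end{proof}

\subsection{Weak solutions}

No bound on $\nabla z$ is available where $\delta=0$, so we must specify the meaning of $A(z)\nabla z$. Suppose that $z$ takes values in $\cS$ and that
\begin{equation}\label{class}
P(z),\quad\delta(z)^2,\quad\delta(z)^2\sqrt{r},\quad\delta(z)^2\sqrt{b}\ \in L^2(0,T;H^1(\Omega)).
\end{equation}
On $\{\delta(z)>0\}$ set
\[
\nabla\sqrt{z_i}=\delta^{-2}\big(\nabla(\delta^2\sqrt{z_i})-\sqrt{z_i}\,\nabla(\delta^2)\big),\qquad\nabla z_i=2\sqrt{z_i}\,\nabla\sqrt{z_i}.
\]
Products of these gradients with positive powers of $\delta$ are extended by zero to $\{\delta(z)=0\}$. We then define
\begin{equation}\label{fluxdef}
A(z)\nabla z=\frac1{\partial_bP}\left[\begin{pmatrix}A_{rb}\\A_{bb}\end{pmatrix}\nabla P(z)+\begin{pmatrix}1\\-1\end{pmatrix}\delta\,\nabla r\right].
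\end{equation}
Note that $\partial_bP\ge D_b$. For $z\in H^1$, \eqref{fluxdef} is an algebraic identity. On each set $\{\delta(z)>\theta\}$ with $\theta>0$, the function $z$ coincides with an $H^1$ function, so \eqref{fluxdef} is the usual product there.

\begin{definition}\label{weak}
A \emph{weak solution} on $(0,T)$ is a pair $z:\Omega_T\to\cS$, $p\in L^2(0,T;H^1(\Omega))$ such that \eqref{class} holds, $\sqrt\delta\,\nabla\sqrt{z_i}\in L^2(\Omega_T)$, $\partial_tz\in L^2(0,T;H^1(\Omega)')$, $z(0)=z_0$, and
\begin{gather}
\int_0^T\langle\partial_tz_i,\phi\rangle\,dt+\iint_{\Omega_T}J_i\cdot\nabla\phi=0\qquad\text{for all }\phi\in L^2(0,T;H^1(\Omega)),\label{weakform}\\
J_i=(A(z)\nabla z)_i+f_i(z)+\frac{\ell_i}{\kappa_i}z_i\nabla p,\qquad p\ge0,\qquad(1-s(z))\,p=0 .\label{flux}
\end{gather}
It is \emph{global} if this holds for every $T>0$.
\end{definition}

Since $\nabla p=0$ a.e.\ on $\{p=0\}$, the flux is exactly that of \eqref{system} on $\{s<1\}$. If $\ell$ is parallel to $(\kappa_r,\kappa_b)$, as in the critical case, both species feel the same pressure.

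\section{Global existence}\label{sec:existence}

Throughout this section we assume:
\begin{itemize}
\item[(A1)] $\cS$ is admissible, $z_0:\Omega\to\cS$ is measurable, and $\int_\Omega s(z_0)<|\Omega|$.
\item[(A2)] $V_r,V_b\in H^1(\Omega)$. If the particles are not identical and $\delta$ vanishes somewhere on $\cS$, then $V_r,V_b\in H^2(\Omega)$.
\end{itemize}

\begin{theorem}[Global existence for arbitrary sizes and diffusivities]\label{main}
Outside the critical case there exists a global weak solution $(z,p)$. For all $t>0$ it satisfies
\begin{equation}\label{Hineq}
H(z(t))+c\iint_{\Omega_t}\Big(\delta|\nabla\sqrt r|^2+\delta|\nabla\sqrt b|^2+|\nabla P(z)|^2+|\nabla p|^2\Big)\le H(z_0)+Ct .
\end{equation}
The constants do not depend on $t$ or $z_0$, and $C=0$ if the potentials are constant.
\end{theorem}

\begin{theorem}[The critical case]\label{critical}
In the critical case let $W=V_r-V_b$. There exist $z$, $p$ and a vector field $q$ such that, for every $T>0$, Definition \ref{weak} holds with $J_r+q$ and $J_b-q$ in place of $J_r$ and $J_b$ in \eqref{weakform}, and
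\begin{equation}\label{ball}
|q|^2\le\mathbf 1_{\{\rho=1\}}\,rb\;q\cdot\nabla W\qquad\text{a.e.}
\end{equation}
With $E(z)=\int_\Omega\big(r\log r+b\log b+rV_r+bV_b+\frac a2\rho^2\big)dx$, we have for all $t>0$
\begin{equation}\label{Eineq}
E(z(t))+\iint_{\Omega_t}\Big(|J_r+J_b|^2+q\cdot\nabla W+m\sum_i\big|2\nabla\sqrt{z_i}+\sqrt{z_i}\,\nabla(a\rho+V_i)\big|^2\Big)\le E(z_0).
\end{equation}
The solution can be chosen with $q=0$ if $W$ is constant, if $n=1$, or if $\Omega$, $z_0$, $V_r$ and $V_b$ are radially symmetric.
\end{theorem}

Since $m\nabla p=mq=0$, these solutions satisfy \eqref{old}. By Young's inequality, \eqref{Eineq} implies the time-integrated entropy inequality proved in \cite{BBRW}, with the weight $1-\rho$ in place of $(1-\rho)^4$.

In an open saturated region with $q=0$, $V_b=0$ and $V_r=x_2$, the equations reduce to
\[
\partial_tr=\nabla\cdot(rj),\qquad j=\nabla p+re_2,\qquad\nabla\cdot j=0,
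\]
which is the incompressible porous media equation. Inequality \eqref{ball} then corresponds to the relaxation of that equation computed by Sz\'ekelyhidi \cite{Sz}. We therefore do not expect that $q$ can be removed by a compactness argument alone.

Both theorems are obtained from the same approximation.

\subsection{Time discretisation and regularization}

Let $\tau=1/N$ with $N\in\mathbb N$, and put
\[
g(s)=\frac{(2s-1)_+^2}{\sqrt{1-s}},\qquad G(s)=\int_0^sg,\qquad h_\tau(z)=h(z)+\frac\tau\Lambda G(s(z)).
\]
The function $g$ is $C^1$ and nondecreasing on $[0,1)$, and $G$ is bounded. The approximate pressure and the entropy variable are
\[
p=\tau g(s(z)),\qquad w=h_\tau'(z)=h'(z)+\Lambda^{-1}p\,\ell .
\]
The flux $J$ in \eqref{flux} can then be written as
\[
J=A\nabla z+(h'')^{-1}\ell\,\nabla p+f=K\nabla w+f,\qquad K=(A-\Lambda I)(h_\tau'')^{-1}+\Lambda(h'')^{-1}.
\]
The matrix $K$ need not be symmetric. The factor $\Lambda^{-1}$ in $h_\tau$ is chosen to make it nonnegative.

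\begin{lemma}\label{coercive}
The map $h_\tau':\cS^\circ\to\R^2$ has a $C^1$ inverse $Z$. As functions of $w$, both $z=Z(w)$ and $p$ have bounded derivatives, and $K$ is bounded and continuous. For $\xi\in\R^2$, $\omega=h_\tau''\xi$ and $\eta=\tau g'(s)\,\ell\cdot\xi$,
\begin{equation}\label{Kpos}
\omega\cdot K\omega\ge\tfrac12Q(z,\xi)+c\eta^2,
\end{equation}
with $c$ independent of $\tau$.
\end{lemma}

\begin{proof}
The strictly convex function $h_\tau(z)-w\cdot z$ has a unique minimizer in $\cS$. Its derivative from any boundary point towards an interior point is $-\infty$, so the minimizer is interior. Thus $h_\tau'$ is bijective. The claims on $Z$ and $K$ follow from $h_\tau''\ge h''\ge cI$.

With $\nu=\ell\cdot(h'')^{-1}\ell$ we have
\[
\omega\cdot K\omega=\Big(h''\xi+\frac\eta\Lambda\ell\Big)\cdot\big(A\xi+\eta(h'')^{-1}\ell\big)=Q+\eta\,\ell\cdot\xi+\frac\eta\Lambda\,\ell\cdot A\xi+\frac\nu\Lambda\eta^2 .
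\]
The second term is nonnegative, and $|\ell\cdot A\xi|^2\le\nu\Lambda Q$ by Lemma \ref{algebra}. The sum is therefore at least $Q/2+\nu\eta^2/(2\Lambda)$. If $\eta\ne0$, then $s>1/2$ and so $\nu\ge c$. This proves \eqref{Kpos}. It also gives $|\eta|\le C|\omega|$, which is the bound on the derivative of $p$.
\end{proof}

Starting from $z^0=z_0$, we look for $w^k\in H^1(\Omega)^2$ and $z^k=Z(w^k)$ such that, for all $\phi\in H^1(\Omega)^2$,
\begin{equation}\label{scheme}
\frac1\tau\int_\Omega(z^k-z^{k-1})\cdot\phi+\int_\Omega\big(K(w^k)\nabla w^k+f(z^k)\big):\nabla\phi+\tau(w^k,\phi)_{H^1}=0 .
\end{equation}
Given $\bar w\in L^2(\Omega)^2$, replace $z^k$ and $K(w^k)$ by $Z(\bar w)$ and $K(\bar w)$. By \eqref{Kpos} and the Lax--Milgram lemma, the resulting linear problem has a unique solution $w$, which is bounded in $H^1$ independently of $\bar w$. The map $\bar w\mapsto w$ is continuous in $L^2$. Indeed, along an a.e.\ convergent sequence the coefficients converge boundedly a.e., so every weak $H^1$ limit of the solutions solves the limit problem. Schauder's theorem yields a solution of \eqref{scheme}.

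For radial data we apply this argument in the subspace of radial functions. By Lemma \ref{coercive}, the functions $z^k$, $p^k=\tau g(s(z^k))$ and $\log z_i^k$ belong to $H^1(\Omega)$.

\subsection{Entropy dissipation}

\begin{lemma}\label{dissipation}
With constants independent of $k$, $\tau$ and $z_0$,
\begin{multline*}
\int_\Omega\big(h_\tau(z^k)-h_\tau(z^{k-1})\big)+c\|z^k-z^{k-1}\|_{L^2}^2\\
+c\tau\int_\Omega\big(Q(z^k,\nabla z^k)+|\nabla p^k|^2\big)+\tau^2\|w^k\|_{H^1}^2\le C\tau .
\end{multline*}
If the potentials are constant, then $C=0$.
\end{lemma}

\begin{proof}
Take $\phi=\tau w^k$ in \eqref{scheme}, and use \eqref{Kpos} and the uniform convexity of $h_\tau$. Dropping the index $k$, it remains to estimate
\[
\int_\Omega f:\nabla w=I+\frac1\Lambda\int_\Omega(\ell_rf_r+\ell_bf_b)\cdot\nabla p,\qquad I=\sum_i\kappa_i\int_\Omega(m\nabla V_i+F)\cdot\nabla z_i .
\]
This vanishes for constant potentials. In general the pressure term is absorbed by Young's inequality, and it suffices to show that
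\begin{equation}\label{Ibound}
|I|\le C+C\Big(\int_\Omega Q(z,\nabla z)\Big)^{1/2}.
\end{equation}
If $\delta>0$ on $\cS$, this is immediate from Lemma \ref{algebra}. For identical particles the integrand of $I$ is $\sum_im\nabla V_i\cdot\nabla z_i+F\cdot\nabla\rho$. Here \eqref{Ibound} follows from the same lemma, because $m\le\delta$ and $|\nabla\rho|\le|\nabla P(z)|$.

In the remaining case $V_r,V_b\in H^2(\Omega)$. The quantity $I$ is a sum of two integrals
\[
\int_\Omega\nabla V\cdot\big(\vartheta_r(z)\nabla r+\vartheta_b(z)\nabla b\big),\qquad V\in\{V_r,V_b\},
\]
with affine functions $\vartheta_r,\vartheta_b$. Since $\partial_bP\ge D_b$, the pair $(r,P)$ is a smooth system of coordinates on the closed quadrant, with range $\{r\ge0,\ P\ge P(r,0)\}$. Since $\partial_rP>0$, this range contains the segment $[0,r]\times\{P\}$ whenever it contains $(r,P)$. In these coordinates write
\[
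\vartheta_r\,dr+\vartheta_b\,db=\lambda_1\,dr+\lambda_2\,dP,\qquad\Theta(r,P)=\int_0^r\lambda_1(\sigma,P)\,d\sigma,\qquad\chi=\lambda_2-\partial_P\Theta .
\]
Then $\Theta$ and $\chi$ are smooth on $\cS$, and $\vartheta_r\nabla r+\vartheta_b\nabla b=\nabla\Theta(z)+\chi(z)\nabla P(z)$. The second term is controlled by Lemma \ref{algebra}. For the first, the boundedness of $\Theta$ gives
\[
\Big|\int_\Omega\nabla V\cdot\nabla\Theta(z)\Big|=\Big|\int_{\partial\Omega}\Theta(z)\,\nabla V\cdot\mathbf n-\int_\Omega\Theta(z)\Delta V\Big|\le C\|V\|_{H^2}.
\]
This proves \eqref{Ibound}.
\end{proof}

\subsection{The limit $\tau\to0$}\label{sec:limit}

Let $z_\tau,w_\tau,p_\tau,J_\tau$ take the values of step $k$ on $((k-1)\tau,k\tau]$, and let $\hat z_\tau$ be the piecewise affine interpolant of the $z^k$. Write $s_\tau=s(z_\tau)$ and $\delta_\tau=\delta(z_\tau)$. We fix an integer $T$, on which constants may now depend. Subsequences are not relabelled, and a diagonal argument makes them independent of $T$.

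We sum the inequality of Lemma \ref{dissipation} over $k$ and use Lemma \ref{algebra}. This shows that $Q(z_\tau,\nabla z_\tau)$ is bounded in $L^1(\Omega_T)$, that
\begin{equation}\label{bounds}
\sqrt{\delta_\tau}\,\nabla\sqrt{z_{i,\tau}},\quad\nabla P(z_\tau),\quad\nabla p_\tau,\quad J_\tau\qquad\text{are bounded in }L^2(\Omega_T),
\end{equation}
and that
\begin{equation}\label{small}
\|z_\tau-\hat z_\tau\|_{L^2(\Omega_T)}+\tau\|w_\tau\|_{L^2(0,T;H^1)}\le C\sqrt\tau .
\end{equation}
Thus $\partial_t\hat z_\tau=\nabla\cdot J_\tau+O(\sqrt\tau)$ in $L^2(0,T;H^1(\Omega)')$, and $\partial_t\hat z_\tau$ is bounded in that space. By the Arzel\`a--Ascoli theorem, $\hat z_\tau$ and $z_\tau$ converge in $H^1(\Omega)'$, uniformly in time, to a function $z$ with values in $\cS$ and $z(0)=z_0$. In particular $z_\tau(t)\wto z(t)$ weakly-$*$ in $L^\infty(\Omega)$ for every $t$.

\begin{lemma}\label{compact}
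Along a subsequence, $s_\tau\to s(z)$ a.e., and $z_\tau\to z$ a.e.\ on $\{s(z)<1\}$. Outside the critical case, $z_\tau\to z$ a.e.\ in $\Omega_T$. Moreover $p_\tau\wto p$ in $L^2(0,T;H^1(\Omega))$, where $p\ge0$ and $(1-s(z))p=0$.
\end{lemma}

\begin{proof}
If $\varphi$ is continuous and $\varphi(z_\tau)$ is bounded in $L^2(0,T;H^1(\Omega))$, then
\begin{equation}\label{product}
\iint_{\Omega_T}(z_\tau-z)\big(\varphi(z_\tau)-\varphi(z)\big)\to0 .
\end{equation}
Indeed, the term with $\varphi(z_\tau)$ tends to zero by the strong convergence in $H^1(\Omega)'$, and the other by weak convergence.

Since $1-s\le C\delta$, we may take $\varphi=(1-s)^2$. Multiplying \eqref{product} by $\ell$ gives
\[
\iint|s_\tau-s|^3\le\iint(s_\tau-s)^2(2-s_\tau-s)\to0 .
\]
The choice $\varphi=(1-s)^2z_i$ then gives $\iint(1-s)^2|z_{i,\tau}-z_i|^2\to0$. This proves the first claim.

Outside the critical case take $\varphi=\psi$ from Lemma \ref{psi}. The integrand in \eqref{product} tends to zero on $\{s<1\}$, while $\psi(z_\tau)-\psi_\Gamma(r_\tau)\to0$ on $\{s=1\}$. Therefore
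\[
\iint_{\{s=1\}}(r_\tau-r)\big(\psi_\Gamma(r_\tau)-\psi_\Gamma(r)\big)\to0 .
\]
As $\psi_\Gamma$ is continuous and strictly increasing, $r_\tau\to r$ in measure on $\{s=1\}$. Together with the convergence of $s_\tau$, this proves the second claim.

Constant test functions and \eqref{small} give $\int_\Omega s_\tau(t)=\int_\Omega s(z_0)+O(\sqrt\tau)$. By (A1) there is $\theta>0$ such that, for small $\tau$ and all $t\le T$, the set $\{s_\tau(t)\le1-\theta\}$ has measure at least $\theta$. On this set $p_\tau\le\tau/\sqrt\theta$. The Poincar\'e inequality and \eqref{bounds} now bound $p_\tau$ in $L^2(0,T;H^1(\Omega))$. Finally, the inequalities $p_\tau\ge0$ and $0\le(1-s_\tau)p_\tau\le\tau$ pass to the limit.
\end{proof}

In the critical case $\delta$ and $P$ are functions of $s=\rho$. In all cases we therefore have $\delta_\tau\to\delta(z)$ and $P(z_\tau)\to P(z)$ a.e., and $z_\tau\to z$ a.e.\ on $\{\delta(z)>0\}$. By \eqref{bounds}, the functions in \eqref{class}, evaluated at $z_\tau$, are bounded in $L^2(0,T;H^1(\Omega))$. They converge weakly in that space to the same functions of $z$. Passing to the limit on $\{\delta(z)>0\}$ in
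\[
\delta_\tau^{3/2}\cdot\sqrt{\delta_\tau}\,\nabla\sqrt{z_{i,\tau}}=\nabla\big(\delta_\tau^2\sqrt{z_{i,\tau}}\big)-\sqrt{z_{i,\tau}}\,\nabla(\delta_\tau^2),
\]
we obtain
\begin{equation}\label{grad1}
\sqrt{\delta_\tau}\,\nabla\sqrt{z_{i,\tau}}\wto\sqrt\delta\,\nabla\sqrt{z_i}\qquad\text{in }L^2(\{\delta(z)>0\}).
\end{equation}
For continuous $\varphi$, the factor $\varphi(z_\tau)\sqrt{\delta_\tau z_{i,\tau}}$ converges boundedly a.e., with limit zero on $\{\delta(z)=0\}$. Hence
\begin{equation}\label{grad2}
\varphi(z_\tau)\,\delta_\tau\nabla z_{i,\tau}\wto\varphi(z)\,\delta\,\nabla z_i\qquad\text{in }L^2(\Omega_T).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Write $A(z_\tau)\nabla z_\tau$ in the form \eqref{fluxdef}. Its second term converges by \eqref{grad2}. Every other term of $J_\tau$ is a continuous function of $z_\tau$, which converges boundedly a.e., multiplied by $\nabla P(z_\tau)$, $\nabla p_\tau$ or $\nabla V_i$. Thus $J_\tau\wto J$ in $L^2(\Omega_T)$, with $J$ given by \eqref{flux}, and \eqref{weakform} follows.

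To obtain \eqref{Hineq}, sum the inequality of Lemma \ref{dissipation} up to $k=\lceil t/\tau\rceil$ and use Lemma \ref{algebra} and $|h_\tau-h|\le C\tau$. Then apply \eqref{grad1} and the weak lower semicontinuity of $H$ and of the $L^2$ norm.
\end{proof}

\subsection{The saturated zone in the critical case}

We now consider the critical case, in which $\ell_i=\kappa_i=1$ and $r_\tau$ may oscillate on $\{\rho=1\}$. By \eqref{ident}, the total flux is
\[
j_\tau=J_{r,\tau}+J_{b,\tau}=\nabla\Pi_\tau+\rho_\tau\nabla V_b+r_\tau\nabla W,\qquad\Pi_\tau=P(\rho_\tau)+\tau\int_0^{\rho_\tau}\sigma g'(\sigma)\,d\sigma .
\]
Since $|\Pi_\tau-P(\rho_\tau)-p_\tau|\le C\tau$, we have $\Pi_\tau\wto\Pi=P(\rho)+p$ in $L^2(0,T;H^1(\Omega))$. Using $\rho\nabla p=\nabla p$, we find $j_\tau\wto j=J_r+J_b$, and $\partial_t\rho=\nabla\cdot j$. Furthermore,
\begin{equation}\label{split}
J_{i,\tau}=z_{i,\tau}\,j_\tau+m_\tau\big(\nabla z_{i,\tau}+z_{i,\tau}\nabla(a\rho_\tau+V_i+p_\tau)\big).
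\end{equation}
The last term converges weakly to the corresponding expression in $(z,p)$, by \eqref{grad2} and because $m_\tau z_\tau\to mz$ a.e.

Write $r^*=r_\tau-r$, $j^*=j_\tau-j$ and $\Pi^*=\Pi_\tau-\Pi$, and let $q$ be the weak $L^2$ limit of $r^*j^*$ along a subsequence. Then
\[
J_{r,\tau}\wto J_r+q,\qquad J_{b,\tau}\wto J_b-q,
\]
which gives the equations of Theorem \ref{critical}. Since $\rho_\tau\to\rho$ a.e.,
\begin{equation}\label{fluct}
j^*=\nabla\Pi^*+r^*\nabla W+o(1)\qquad\text{in }L^2(\Omega_T).
\end{equation}
Let $\G$ be the orthogonal projection of $L^2(\Omega)^n$ onto $\nabla H^1(\Omega)$. We have no bound on $\partial_tp_\tau$, and the following lemma takes its place.

\begin{lemma}\label{helmholtz}
$\G j^*\to0$ strongly in $L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
By \eqref{fluct},
\begin{equation}\label{two}
\iint_{\Omega_T}|\G j^*|^2=\iint_{\Omega_T}j^*\cdot\nabla\Pi^*+\iint_{\Omega_T}r^*\nabla W\cdot\G j^*+o(1).
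\end{equation}

For the first integral we use an energy argument in the spirit of \cite{AL}. Let $\Psi(\rho)=\int_0^\rho P$. As a function of $\rho_\tau$, $\Pi_\tau$ is the derivative of a convex function that differs from $\Psi$ by $O(\tau)$. Testing both components of \eqref{scheme} with $\Pi_\tau$, and using \eqref{small} and weak lower semicontinuity, we get
\[
\limsup_{\tau\to0}\iint_{\Omega_T}j_\tau\cdot\nabla\Pi_\tau\le\int_\Omega\big(\Psi(\rho_0)-\Psi(\rho(T))\big).
\]
The limit $\rho$ lies in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$ for every $T$, so it is continuous in time with values in $L^2(\Omega)$. Since $p\ge0$, $\rho\le1$ and $(1-\rho)p=0$, we have for $\theta>0$
\[
\Pi(t)\big(\rho(t+\theta)-\rho(t)\big)\le\Psi(\rho(t+\theta))-\Psi(\rho(t)).
\]
Divide by $\theta$, integrate over $\Omega_T$ and let $\theta\to0$. This yields
\[
-\iint_{\Omega_T} j\cdot\nabla\Pi\le\int_\Omega\big(\Psi(\rho(T))-\Psi(\rho_0)\big).
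\]
Combining the two estimates gives $\limsup\iint j^*\cdot\nabla\Pi^*\le0$.

We next show that the second integral on the right of \eqref{two} tends to zero. Since $|r^*|\le1$ and $j^*$ is bounded in $L^2$, we may by density replace $\nabla W$ with a field $X\in C_c^\infty(\Omega_T)^n$. Let $\zeta_\tau(t)\in H^1(\Omega)$ have mean zero and solve
\[
\int_\Omega\nabla\zeta_\tau\cdot\nabla\phi=-\int_\Omega(\hat\rho_\tau-\rho)\phi\qquad\text{for all $\phi\in H^1(\Omega)$ with mean zero.}
\]
As $\hat\rho_\tau\to\rho$ in $L^2(\Omega_T)$, we have $\zeta_\tau\to0$ in $L^2(0,T;H^1(\Omega))$. Interior elliptic regularity shows that also $X\cdot\nabla\zeta_\tau\to0$ in this space. The equations for $\hat\rho_\tau$ and $\rho$ give $\nabla\partial_t\zeta_\tau-\G j^*\to0$ in $L^2(\Omega_T)$. Using \eqref{small} and integrating by parts in time, we conclude that
\begin{align*}
\iint r^*X\cdot\G j^*&=\iint(\hat r_\tau-r)X\cdot\nabla\partial_t\zeta_\tau+o(1)\\
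&=-\int_0^T\langle\partial_t(\hat r_\tau-r),X\cdot\nabla\zeta_\tau\rangle\,dt-\iint(\hat r_\tau-r)\,\partial_tX\cdot\nabla\zeta_\tau+o(1).
\end{align*}
This tends to zero, because $\partial_t\hat r_\tau$ is bounded in $L^2(0,T;H^1(\Omega)')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Decompose $r^*\nabla W=\sigma_\tau+\nabla y_\tau$, where $\G\sigma_\tau=0$ and $y_\tau(t)$ has mean zero. Lemma \ref{helmholtz} and \eqref{fluct} give $j^*-\sigma_\tau\to0$ in $L^2(\Omega_T)$. In the three special situations of the theorem, $r^*\nabla W$ is a gradient. There $\sigma_\tau=0$, and hence $q=0$.

In general we use the div--curl argument \cite{T}. The functions $y_\tau(t)$ are bounded in $H^1(\Omega)$ uniformly in $t$, and converge weakly to zero for every $t$. Hence $y_\tau\to0$ in $L^2(\Omega_T)$. For $\phi\in C_c^\infty(\Omega_T)$ it follows that $\iint\phi\,\sigma_\tau\cdot\nabla y_\tau=-\iint y_\tau\sigma_\tau\cdot\nabla\phi\to0$. Therefore
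\begin{equation}\label{defect}
\lim_{\tau\to0}\iint\phi|j^*|^2=\lim_{\tau\to0}\iint\phi\,r^*j^*\cdot\nabla W=\iint\phi\,q\cdot\nabla W .
\end{equation}
By orthogonality, \eqref{defect} also holds for $\phi=\mathbf 1_{\Omega_t}$.

Let $v$ be a weak-$*$ limit of $(r^*)^2$. It vanishes on $\{\rho<1\}$ by Lemma \ref{compact}. From $r_\tau^2\le r_\tau$ we get $v\le r-r^2$, which equals $rb$ on $\{\rho=1\}$. Passing to the limit in $|j^*-r^*\xi|^2\ge0$, first for rational $\xi$, gives a.e.
\[
q\cdot\nabla W-2q\cdot\xi+v|\xi|^2\ge0\qquad\text{for all }\xi\in\R^n .
\]
Hence $q\cdot\nabla W\ge0$ and $|q|^2\le v\,q\cdot\nabla W$, which proves \eqref{ball}.

It remains to prove \eqref{Eineq}. Test \eqref{scheme} with
\[
u_{i,\tau}=\log z_{i,\tau}+1+a\rho_\tau+V_i+p_\tau,
\]
which is the derivative of the convex functional $E+\tau\int_\Omega G(\rho)$. The difference $u_\tau-w_\tau$ is bounded in $L^2(0,T;H^1(\Omega))$, so \eqref{small} gives $\tau\int(w_\tau,u_\tau)_{H^1}\,dt\ge-C\sqrt\tau$. By \eqref{split}, $J_{i,\tau}=z_{i,\tau}(j_\tau+m_\tau\nabla u_{i,\tau})$, and $j_\tau=\sum_iz_{i,\tau}\nabla u_{i,\tau}$. Summing over the time steps, we obtain
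\[
E(z_\tau(t))+\iint_{\Omega_t}\Big(|j_\tau|^2+\sum_im_\tau z_{i,\tau}|\nabla u_{i,\tau}|^2\Big)\le E(z_0)+C\sqrt\tau .
\]
By \eqref{defect}, $\iint_{\Omega_t}|j_\tau|^2\to\iint_{\Omega_t}(|j|^2+q\cdot\nabla W)$. On $\{\rho<1\}$, where $\nabla p=0$, Lemma \ref{compact} and \eqref{grad1} give
\[
\sqrt{m_\tau z_{i,\tau}}\,\nabla u_{i,\tau}\wto\sqrt m\,\big(2\nabla\sqrt{z_i}+\sqrt{z_i}\,\nabla(a\rho+V_i)\big)\qquad\text{in }L^2 .
\]
Weak lower semicontinuity completes the proof.
\end{proof}

\section{The role of the pressure}\label{sec:pressure}

We first show that the existence theorems would be false without $p$, for every choice of the particle parameters.

\begin{proposition}[The pressure is necessary]
For all $M>0$ and $T>0$ there is $V\in C_c^\infty(\Omega)$ such that, for $V_r=V_b=V$, no weak solution on $(0,T)$ with $\int_\Omega\rho_0=M$ has $p=0$.
\end{proposition}

\begin{proof}
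Choose $\phi\in C_c^\infty(\Omega)$ equal to $x_1$ outside a set of measure at most $M/2$, and let $V=\lambda\phi$ with $\lambda>0$. If $p=0$, then $\partial_t\rho=\nabla\cdot(\nabla P(z)+\lambda\rho\nabla\phi)$. Since $\rho\le1$ and mass is conserved, $\int_\Omega\rho|\nabla\phi|^2\ge M/2$. Testing with $\phi$ gives
\[
-2M\|\phi\|_\infty\le\int_\Omega(\rho(T)-\rho_0)\phi\le T\Big(\|\Delta\phi\|_{L^1}\max_\cS P-\frac{\lambda M}2\Big),
\]
which is false for large $\lambda$.
\end{proof}

The solutions of \cite{BBRW} solve \eqref{system} provided that $\rho$ stays below $1$. For the solutions constructed here, this can be guaranteed from the data.

\begin{proposition}[Absence of saturation]
In the critical case let $L=\max_i\|\nabla V_i\|_\infty<\infty$ and $k_0=\|\rho_0\|_\infty^{1/2}\in(0,1)$. The solutions of Theorem \ref{critical} satisfy, for all times,
\[
\rho\le k_0+C_\Omega L\,k_0^{1/(2n)}(1-k_0)^{-1/2}.
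\]
If the right-hand side is less than $1$, then $p=0$, $q=0$, and $z$ is a global weak solution of \eqref{system} itself.
\end{proposition}

\begin{proof}
For $k\ge k_0$ let $y=(\rho-k)_+$ and $\mu(k)=\sup_t|\{\rho(t)>k\}|$. Then $y(0)=0$, and $\mu(k)\le k_0|\Omega|$ by conservation of mass. Test $\partial_t\rho=\nabla\cdot(\nabla P+\nabla p+F)$ with $y$. Since $\nabla p\cdot\nabla\rho=0$ a.e., $P'\ge1$ and $|F|\le L$,
\[
\frac d{dt}\|y\|_{L^2}^2+\|\nabla y\|_{L^2}^2\le L^2\mu(k).
\]
The function $y(t)$ vanishes on a set of measure at least $(1-k_0)|\Omega|$. The H\"older and Sobolev--Poincar\'e inequalities, with exponent $2n/(n-1)$ (or $\infty$ if $n=1$), give
\[
\|y\|_{L^2}^2\le C_\Omega(1-k_0)^{-1}\mu(k)^{1/n}\|\nabla y\|_{L^2}^2 .
\]
With $C_1=C_\Omega L^2/(1-k_0)$, it follows for $k'>k\ge k_0$ that
\[
(k'-k)^2\mu(k')\le\sup_t\|y(t)\|_{L^2}^2\le C_1\mu(k)^{1+1/n}.
\]
By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS}, a nonnegative nonincreasing function with this property vanishes at $k_0+2^{n+1}C_1^{1/2}\mu(k_0)^{1/(2n)}$.
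\end{proof}

Finally we return to arbitrary particles. On a nondegenerate triangle, the pressure cannot appear as long as \eqref{system} has a regular solution in the interior. The proof uses the relative entropy method.

\begin{proposition}[Weak--strong uniqueness and equilibration]
Suppose that $\delta>0$ on $\cS$ and $\nabla V_i\in L^\infty(\Omega)$. Let $(z,p)$ be any global weak solution with data satisfying {\rm(A1)}.
\begin{itemize}
\item[(i)] If $\bar z\in C^1(\overline\Omega\times[0,T];\cS^\circ)$ solves \eqref{system} weakly, with no-flux conditions and $\bar z(0)=z_0$, then $z=\bar z$ and $p=0$ in $\Omega_T$.
\item[(ii)] If the potentials are constant and both species have positive mass, then $z(t)$ converges exponentially fast in $L^2(\Omega)$ to the mean value of $z_0$.
\end{itemize}
\end{proposition}

\begin{proof}
In (ii) let $\bar z\in\cS^\circ$ be the mean value of $z_0$, which also solves \eqref{system}. Put
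\[
R=\sum_i\kappa_i\int_\Omega\Big(z_i\log\frac{z_i}{\bar z_i}-z_i+\bar z_i\Big)\ge c\|z-\bar z\|_{L^2}^2,\qquad X_i=\nabla z_i-z_i\nabla\log\bar z_i .
\]
Since $\delta\ge c$, both $\nabla\sqrt{z_i}$ and $J_i/\sqrt{z_i}$ lie in $L^2(\Omega_T)$. On $\{z_i=0\}$ we have $J_i=X_i=0$, and the corresponding quotients are read as zero. Test the equation for $z_i$ with $\log((z_i+\varepsilon)/\bar z_i)$ and that for $\bar z_i$ with $1-(z_i+\varepsilon)/\bar z_i$. Dominated convergence as $\varepsilon\to0$ shows that $R$ is absolutely continuous, with
\[
R'=-\sum_i\kappa_i\int_\Omega\Big(\frac{J_i}{z_i}-\frac{\bar J_i}{\bar z_i}\Big)\cdot X_i,
\]
where $\bar J$ is the flux of $\bar z$. Define $v_i$ by $z_iv_i(z)=\sum_lA_{il}(z)z_l\nabla\log\bar z_l+f_i(z)$. By \eqref{A}, $v_i$ is affine in $z$ with bounded coefficients, and $\bar J_i=\bar z_iv_i(\bar z)$. Thus
\begin{equation}\label{rel}
R'=-\int_\Omega\Big(Q(z,X)+\sum_i\ell_iX_i\cdot\nabla p+\sum_i\kappa_i\big(v_i(z)-v_i(\bar z)\big)\cdot X_i\Big).
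\end{equation}

In (ii) we have $v_i=0$ and $X=\nabla z$, and $\nabla s\cdot\nabla p=0$ a.e. Lemma \ref{algebra} and the logarithmic Sobolev inequality $\int_\Omega z_i\log(z_i/\bar z_i)\le C_\Omega\int_\Omega|\nabla\sqrt{z_i}|^2$ give $R'\le-cR$.

In (i), the identity $\nabla s\cdot\nabla p=0$ shows that the pressure term in \eqref{rel} is bounded by $C|\nabla p|$. Let $\Sigma_t=\Omega_t\cap\{s=1\}$. Since $p(t)(s(t)-s(t-\theta))\ge0$ for $\theta>0$, we have $\int_0^t\langle\partial_ts,p\rangle\ge0$, that is, $\iint_{\Omega_t}\sum_i\ell_iJ_i\cdot\nabla p\le0$. Inserting \eqref{flux}, and using $\nabla p=0$ outside $\{s=1\}$, we find
\[
\iint_{\Omega_t}|\nabla p|^2\le C\iint_{\Sigma_t}(1+|X|^2).
\]
Hence $\iint_{\Omega_t}|\nabla p|\le\varepsilon\iint_{\Omega_t}|X|^2+C_\varepsilon|\Sigma_t|$ for every $\varepsilon>0$. Since $\bar z$ stays at a positive distance from $\Gamma$, we have $|\Sigma_t|\le C\int_0^tR$. As $Q(z,X)\ge c|X|^2$, \eqref{rel} and Young's inequality give $R(t)\le C\int_0^tR$. Gronwall's lemma yields $z=\bar z$, and then $p=0$.
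\end{proof}

\section{Conclusion}

The diffusion matrix of the hard-sphere model has an exact entropy for all sizes and diffusivities. Combined with a pressure, which cannot be avoided in general, it yields global weak solutions on every admissible triangle of densities, including those that touch the boundary of the parabolic region.

The flux is fully identified except for identical particles on the largest triangle. There the saturated mixture behaves like an incompressible fluid in a porous medium. Whether the slip flux $q$ can always be taken to be zero in that case, for $n\ge2$ and different potentials, remains open, as does uniqueness after saturation.

\end{document}
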